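\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{examples}[theorem]{Examples}
\numberwithin{equation}{section}

\newcommand{\sC}{{\mathcal C}}
\newcommand{\sK}{{\mathcal K}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\aut}{\mathfrak{aut}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Lag}{Lag}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}

\title[Fano manifolds with big automorphism groups]{A short proof of the
Fu--Ou--Xie theorem on Fano manifolds with big automorphism groups}
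\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider complex Fano manifolds $X$ of dimension $n$ and Picard number one whose
general VMRT is smooth, irreducible and non-degenerate. Fu, Ou and Xie determined
those with $\dim\aut(X)\geq n(n+1)/2$, using the classification of projective
manifolds with nonzero prolongation. We replace that classification by an elementary
bound for linear automorphism groups of smooth projective varieties. The argument also
gives $\dim\aut(X)\leq n^2/3+2n$ unless $X$ is $\BP^n$ or $\Q^n$.
\end{abstract}

\maketitle

\section{Introduction}

The vector fields on a complex projective manifold $X$ form the Lie algebra $\aut(X)$
of its automorphism group. Hwang and Mok \cite{HM} conjectured that, among Fano
manifolds of dimension $n$ and Picard number one, $\dim\aut(X)$ is largest exactly for
$\BP^n$. They proved this when the variety of minimal rational tangents (VMRT, see
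Definition \ref{d.VMRT}) at a general point is smooth, irreducible, non-degenerate and
linearly normal. Fu, Ou and Xie removed the last hypothesis and found the next largest
cases.

\begin{theorem}[\cite{FOX}, Theorem 1.2]\label{t.main}
Suppose that $X$ is a Fano manifold of dimension $n$ and Picard number one, with
smooth, irreducible and non-degenerate VMRT at a general point.
\begin{itemize}
\item[(a)] One has $\dim\aut(X)>n(n+1)/2$ exactly when $X$ is $\BP^n$, $\Q^n$ or
$\Gr(2,5)$.
\item[(b)] One has $\dim\aut(X)=n(n+1)/2$ exactly when $X$ is the Lagrangian
Grassmannian $\Lag(6)$ or a general hyperplane section of $\Gr(2,5)$.
\end{itemize}
\end{theorem}

The proof in \cite{FOX} depends on the Fu--Hwang classification of projective
manifolds with nonzero prolongation \cite{FH1,FH2}. It runs through the whole list,
including the biregular projections, and needs information on the automorphism algebra
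and the prolongation of each entry. This note gives a proof that uses neither the list
nor these computations. Their place is taken by the following elementary theorem, whose
first part is classical.

\begin{theorem}\label{t.auto}
Let $S\subsetneq\BP^{n-1}$ be smooth, irreducible and non-degenerate, of dimension $d$
and codimension $c$.
\begin{itemize}
\item[(a)] If $c=1$ and $S$ is not a quadric, then $\dim\aut(\hat S)=1$.
\item[(b)] If $d<c(c+2)$, then $\dim\aut(\hat S)\leq(d-1)(c+2)+4$, and equality forces
$\deg S=c+1$.
\item[(c)] If $c\geq2$, then $\dim\aut(\hat S)\leq n^2/3$.
\end{itemize}
\end{theorem}

We also obtain a bound which is attained by $\Gr(2,5)$ and is smaller than $n(n+1)/2$
for $n\geq10$.

\begin{corollary}\label{c.gap}
If $X$ is as in Theorem \ref{t.main} and is neither $\BP^n$ nor $\Q^n$, then
$\dim\aut(X)\leq n^2/3+2n$.
\end{corollary}

The method of bounding $\aut(\hat S)$ by cutting $S$ down to a curve comes from
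\cite[Section 2]{FOX}. There $S$ may be singular and is cut by one hyperplane at a
time, which gives a bound of order $n^2/2$ for fixed $c$. The new point here is that a
smooth $S$ can be cut by many hyperplanes at once: if a nonzero element of
$\aut(\hat S)$ vanishes on a general linear section, then that section lies in a single
tangent space of $S$.

To deduce Theorem \ref{t.main}, let $S$ be the VMRT and $\fg=\aut(\hat S)$. As in
\cite{HM} and \cite{FOX}, we start from
$\dim\aut(X)\leq n+\dim\fg+\dim\fg^{(1)}$. A trace computation gives
$\dim\fg^{(1)}\leq n$ without linear normality, so projections need no separate
treatment. If $\dim\aut(X)\geq n(n+1)/2$ and $c\geq2$, Theorem \ref{t.auto} then leaves
only $n\leq9$, and $S$ turns out to have minimal degree. Besides textbook facts, we
quote the Hwang--Mok theorem on prolongations (Theorem \ref{t.HM}) and the results that
recover $X$ from its VMRT (Theorem \ref{t.recognition}). The original proof depends on
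these as well.

\bigskip
{\em Convention:} We work over $\C$. For a smooth $S\subset\BP V$, we write
$\hat S\subset V$ for its affine cone and $T_\alpha\subset V$ for the tangent space of
$\hat S$ at $\alpha\neq0$. The Lie algebra $\aut(\hat S)$ consists of the
$B\in\End(V)$ with $B\alpha\in T_\alpha$ for all such $\alpha$. Equivalently,
$\exp(tB)$ preserves $\hat S$ for all $t$.

\section{Linear automorphisms of smooth embedded varieties}

This section proves Theorem \ref{t.auto}. We fix $S\subsetneq\BP V$ as in that theorem,
so that $n=\dim V=d+c+1$ with $c,d\geq1$, and we put $\fg=\aut(\hat S)$. If $B\in\fg$
induces the zero vector field on $S$, then the irreducible cone $\hat S$ lies in one
eigenspace of $B$, so $B$ is a scalar. Hence
\begin{equation}\label{e.abstract}
\dim\aut(\hat S)\leq1+\dim\aut(S).
\end{equation}

The first lemma develops the observation, made in \cite[Section 2]{FOX}, that a variety
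with infinitely many linear automorphisms fixing a hyperplane pointwise is a cone.

\begin{lemma}\label{l.key}
Let $0\neq B\in\fg$, and let $W\subset\Ker B$ be a subspace spanned by nonzero vectors
$\alpha\in\hat S$ with $T_\alpha+W=V$. Then $W\subset T_u$ for some nonzero
$u\in\hat S$.
\end{lemma}

\begin{proof}
We may assume $W\neq0$. Put $K=\Ker B$. An eigenvector of $B$ on $V/K$ gives a
$B$-stable subspace $K'$ containing $K$ as a hyperplane. Then $B(K')=\C u$ with
$0\neq u\in K'$.

Let $\beta\in\hat S\cap(K'\setminus K)$. The orbit $\exp(tB)\beta\subset\hat S$ is not
constant and lies on the affine line $\beta+\C u$. So the Zariski closed cone $\hat S$
contains this line, and therefore the linear space $\C\beta+\C u$. It follows that
$u\in\hat S$ and $\beta\in T_u$.

Now let $\alpha$ be one of the given vectors spanning $W$. Both $K$ and $K'$ are
transverse to $\hat S$ at $\alpha$, so near $\alpha$ the set $\hat S\cap K$ is a
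hypersurface in the manifold $\hat S\cap K'$. Thus $\alpha$ is a limit of vectors
$\beta$ as above, and $\alpha\in T_u$.
\end{proof}

\begin{lemma}\label{l.cut}
Suppose that $c+2\leq m\leq n$ and $cm>d$. For a general $m$-dimensional subspace
$W\subset V$, the section $S'=S\cap\BP W$ is smooth, irreducible and non-degenerate of
codimension $c$ in $\BP W$, and
$$\dim\fg\leq m(n-m)+\dim\aut(\hat S').$$
\end{lemma}

\begin{proof}
As $m\geq c+2$, Bertini's theorems show that $\BP W$ is transverse to $S$ and that $S'$
is irreducible and spans $\BP W$.

Since $S$ is smooth, every $T_u$ has codimension $c$ in $V$. The $m$-dimensional
subspaces of a given $T_u$, if there are any, form a subvariety of codimension $cm$ in
$\Gr(m,V)$. The point $[u]\in S$ depends on only $d<cm$ parameters, so a general $W$
lies in no $T_u$. By Lemma \ref{l.key}, no nonzero element of $\fg$ vanishes on $W$.

The subalgebra $\{B\in\fg\mid B(W)\subset W\}$ therefore injects into $\aut(\hat S')$
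by restriction. Its codimension in $\fg$ is at most $m(n-m)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.auto}]
(a) Let $f$ be the equation of $S$ and let $B\in\fg$. The polynomial
$\sum_i(Bv)_i\,\partial_if(v)$ is a constant multiple of $f$. By Euler's formula, it
becomes zero after subtracting a scalar from $B$. The $\partial_if$ form a regular
sequence because $S$ is smooth, so each linear form $(Bv)_i$ lies in the ideal they
generate. As they have degree at least $2$, we get $B=0$.

(b) Apply Lemma \ref{l.cut} with $m=c+2$, so that $n-m=d-1$. Then $S'$ is a smooth
curve, and $\dim\aut(\hat S')\leq4$ by \eqref{e.abstract}. This proves the bound. If
equality holds, then $S'\simeq\BP^1$ and its linear system of hyperplane sections is
invariant under $\mathrm{PGL}_2$. This system is complete, since each
$H^0(\BP^1,\sO(e))$ is an irreducible $\mathrm{SL}_2$-module. Hence
$\deg S=\deg S'=c+1$.

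(c) We use induction on $n$. If $d<c(c+2)$, put $m=c+2\geq4$. Then (b) gives
$$\dim\fg\leq m(n-m)+\frac{m^2}{4}=\frac{n^2}{3}-\frac{(2n-3m)^2}{12}
\leq\frac{n^2}{3}.$$
Otherwise $n>2(c+2)$, so $m=\lfloor n/2\rfloor$ satisfies $m\geq c+2$ and
$cm\geq n-1>d$. Lemma \ref{l.cut} and the induction hypothesis give
\[
\dim\fg\leq m(n-m)+\frac{m^2}{3}=\frac{n^2}{3}-\frac{(n-m)(n-2m)}{3}
\leq\frac{n^2}{3}.\qedhere
\]
\end{proof}

\section{Proof of the main theorem}

\begin{definition}\label{d.VMRT}
On a Fano manifold $X$, fix an irreducible component $\sK$ of the space of rational
curves whose members through a general point form a non-empty proper family. The
closure of the set of tangent directions to general members of $\sK$ is an irreducible
subvariety $\sC\subset\BP T(X)$, called the {\em VMRT-structure}. It maps onto $X$ and
is preserved by $\mathrm{Aut}^0(X)$. Its fiber $\sC_x\subset\BP T_xX$ over a general
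point $x$ is the {\em VMRT} at $x$.
\end{definition}

\begin{examples}\label{e.models}
For the families of lines on the Hermitian symmetric spaces $\Q^n$ ($n\geq3$),
$\Gr(2,5)$ and $\Lag(6)$, the VMRT are respectively the quadric
$\Q^{n-2}\subset\BP^{n-1}$, the Segre threefold $\BP^1\times\BP^2\subset\BP^5$ and the
Veronese surface in $\BP^5$. A general hyperplane section $Y$ of $\Gr(2,5)$ is a Fano
fivefold of Picard number one. Its VMRT is a general hyperplane section of the Segre
threefold, that is, the smooth cubic scroll in $\BP^4$.
\end{examples}

\begin{theorem}\label{t.recognition}
Let $X$ and $X'$ be Fano manifolds of Picard number one, with VMRT-structures $\sC$ and
$\sC'$, and let $x\in X$ be general.
\begin{itemize}
\item[(1)] {\rm(\cite{CMSB})} If $\sC_x=\BP T_xX$, then $X$ is a projective space.
\item[(2)] {\rm(\cite{M})} If $X'$ is a Hermitian symmetric space and $\sC_x$ is
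projectively equivalent to its VMRT, then $X\simeq X'$.
\item[(3)] {\rm(\cite{HM0})} Suppose that the general VMRT of $X$ and of $X'$ are
smooth, irreducible and not linear. Then a biholomorphism between connected open
subsets of $X$ and $X'$ whose differential maps $\sC$ onto $\sC'$ extends to an
isomorphism $X\simeq X'$.
\end{itemize}
\end{theorem}

\begin{definition}
For a Lie algebra $\fg\subset\End(V)$ and $k\geq0$, the {\em prolongation} $\fg^{(k)}$
consists of the symmetric multilinear maps $A\colon V^{k+1}\to V$ with
$A(v_1,\dots,v_k,\cdot)\in\fg$ for all $v_1,\dots,v_k$. For $A\in\fg^{(1)}$ we write
$A_v=A(v,\cdot)\in\fg$.
\end{definition}

From now on $S\subsetneq\BP V$, $n$, $d$, $c$ and $\fg$ are as in Section 2. The next
result is due to Hwang and Mok \cite[Theorems 1.1.2 and 1.1.3]{HM}. The form below,
which does not assume linear normality, is recorded in Theorems 2.3 and 2.4(ii) of
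\cite{FH1} (arXiv numbering). It is independent of the classification carried out
there.

\begin{theorem}\label{t.HM}
One has $\fg^{(k)}=0$ for $k\geq2$. For every nonzero $A\in\fg^{(1)}$ there is a
nonzero $\lambda_A\in H^0(S,\sO(1))$, viewed as a homogeneous function of degree one on
$\hat S\setminus\{0\}$, such that $A(\alpha,\alpha)=\lambda_A(\alpha)\alpha$ for all
nonzero $\alpha\in\hat S$.
\end{theorem}

In the next lemma, the action of $A_\alpha$ on $T_\alpha$ is computed as in \cite{HM}
and \cite{FH1}; we add the remark about its trace. For linearly normal $S$, compare (3)
with \cite[Proposition 7.12]{FH2}.

\begin{lemma}\label{l.trace}
Let $0\neq A\in\fg^{(1)}$.
\begin{itemize}
\item[(1)] The function $\lambda_A$ is the restriction of the linear form
$v\mapsto\frac{2}{d+2}\tr A_v$. Thus $A\mapsto\lambda_A$ embeds $\fg^{(1)}$ linearly in
$V^*$, and $\dim\fg^{(1)}\leq n$.
\item[(2)] If $\lambda_A(\alpha)\neq0$ for some $\alpha\in\hat S$, then
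$\fg\cdot\alpha=T_\alpha$.
\item[(3)] In suitable coordinates, $S$ is the closure of
$$\{[1:t:q_1(t):\dots:q_c(t)]\mid t\in\C^d\},$$
where $q_1,\dots,q_c$ are linearly independent quadratic forms.
\end{itemize}
\end{lemma}

\begin{proof}
Write $\lambda=\lambda_A$. Differentiating $A(\alpha,\alpha)=\lambda(\alpha)\alpha$ in
a direction $\xi\in T_\alpha$ gives
$A_\alpha\xi\equiv\frac12\lambda(\alpha)\xi$ modulo $\C\alpha$. Also
$A_\alpha v=A_v\alpha\in T_\alpha$ for every $v\in V$. So $A_\alpha$ preserves the flag
$\C\alpha\subset T_\alpha\subset V$, and acts on its graded pieces by the scalars
$\lambda(\alpha)$, $\frac12\lambda(\alpha)$ and $0$. Hence
$\tr A_\alpha=(1+\frac d2)\lambda(\alpha)$, which proves (1).

If $\lambda(\alpha)\neq0$, rescale $\alpha$ so that $\lambda(\alpha)=2$. Then
$A_\alpha$ is diagonalizable, with eigenspaces $\C\alpha$, $T$, $N$ for the eigenvalues
$2,1,0$, and $T_\alpha=\C\alpha\oplus T$. In particular
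$T_\alpha=A_\alpha(V)=\{A_v\alpha\mid v\in V\}$, which proves (2).

In the affine chart $\alpha+(T\oplus N)$, the germ of $S$ at $[\alpha]$ is the graph of
a holomorphic germ $q\colon(T,0)\to(N,0)$. The element $2\,\Id-A_\alpha\in\fg$
generates the action $(t,y)\mapsto(st,s^2y)$ on this chart. So $q(st)=s^2q(t)$, and $q$
is homogeneous quadratic. Since $S$ is irreducible, it is the closure of the graph of
$q$. Since $S$ is non-degenerate, the components of $q$ are linearly independent.
\end{proof}

\begin{examples}\label{e.scrolls}
By the theorem of del Pezzo and Bertini (see \cite{EH}), if $\deg S=c+1\geq3$, then $S$
is the Veronese surface or a rational normal scroll $S(a_1,\dots,a_d)$. The latter is
the projective bundle of $E=\bigoplus\sO(a_i)$ over $\BP^1$, with $a_i\geq1$ and
$\sum a_i=c+1$. The scrolls of degree $3$ and dimension at least $2$ are the cubic
scroll $S(1,2)$ and the Segre threefold $S(1,1,1)$.

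For a scroll, $\dim\aut(S)\leq3+(\dim\End E-1)$, so $\dim\fg\leq3+\dim\End E$ by
\eqref{e.abstract}. This gives $\dim\fg\leq12$ for $S(1,1,2)$ and $\dim\fg\leq7$ for
$S(1,2)$. The $(-1)$-curve of $S(1,2)\subset\BP^4$ is a $\fg$-stable line. Every
$\lambda_A$ vanishes on it by Lemma \ref{l.trace}(2), so $\dim\fg^{(1)}\leq3$ by Lemma
\ref{l.trace}(1). Therefore
\begin{equation}\label{e.cubic}
\dim\fg+\dim\fg^{(1)}\leq10\qquad\text{for the cubic scroll.}
\end{equation}
\end{examples}

\begin{proposition}\label{p.main}
If $\dim\fg+\dim\fg^{(1)}\geq n(n-1)/2$, then $S$ is a quadric hypersurface, the cubic
scroll, the Segre threefold or the Veronese surface.
\end{proposition}

\begin{proof}
If $c=1$ and $S$ is not a quadric, then $\dim\fg=1$ by Theorem \ref{t.auto}(a) and
$\fg^{(1)}=0$ by Lemma \ref{l.trace}(3). This is impossible, as $n\geq3$. So we may
assume $c\geq2$. Then $n\geq4$ and $\dim\fg\leq n^2/3<n(n-1)/2$. Hence
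$\fg^{(1)}\neq0$, and Lemma \ref{l.trace}(3) applies. In particular $c\leq d(d+1)/2$
and $d\geq2$.

Suppose $c=2$. In the coordinates $[x:t:y_1:y_2]$ of that lemma, $S$ lies on the two
quadrics $xy_i=q_i(t)$. They are distinct, and they are irreducible because $S$ is
non-degenerate. Their complete intersection is singular at $[0:0:1:0]$, so it differs
from $S$ as a scheme. It has degree $4$ and no embedded components, so $\deg S<4$. Thus
$\deg S=3$, and $S$ is the cubic scroll or the Segre threefold.

Suppose $c\geq3$ and $d=2$. Then $c=3$ and the $q_i$ are a basis of the binary
quadratic forms, so $S$ is the Veronese surface.

Finally suppose $c,d\geq3$. Since $\dim\fg^{(1)}\leq n$, we have
$n(n-3)/2\leq\dim\fg\leq n^2/3$. Hence $n\leq9$, and so $d<c(c+2)$. Now Theorem
\ref{t.auto}(b) gives
$$4\geq\frac{n(n-3)}2-(d-1)(c+2)=\frac{(d-1)(d-4)}2+\frac{(c+2)(c-1)}2.$$
The two terms on the right are at least $-1$ and $5$. So equality holds throughout:
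$c=d=3$, $\dim\fg=14$ and $\deg S=4$. But then $S=S(1,1,2)$, for which
$\dim\fg\leq12$, a contradiction.
\end{proof}

The passage from $S$ to $X$ is well known (see \cite{HM} and \cite[Section 5]{FH1}).
We include a direct proof of the part that is needed.

\begin{proposition}\label{p.jets}
Let $X$ be as in Theorem \ref{t.main}, let $x\in X$ be general, and suppose that
$S=\sC_x$ is not all of $\BP T_xX$. Then
$$\dim\aut(X)\leq n+\dim\fg+\dim\fg^{(1)}.$$
If equality holds, there is a coordinate ball $U$ around $x$ in which
$\sC|_U=U\times S$.
\end{proposition}

\begin{proof}
Take coordinates $z$ centered at $x$, and the induced coordinates $(z,v)$ on $T(X)$.
For general $\alpha\in\hat S$, the cone $\hat\sC\subset T(X)$ is smooth over $X$ at
$(0,\alpha)$, so it has a local section $v(z)$ with $v(0)=\alpha$. Let $Z\in\aut(X)$
have lowest order term $P$, homogeneous of degree $k+1\geq1$. The flow of $Z$ preserves
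$\hat\sC$, so every local equation $f$ of $\hat\sC$ satisfies
$$\partial_zf(z,v(z))\cdot Z(z)+\partial_vf(z,v(z))\cdot dZ_z(v(z))=0.$$
The terms of degree $k$ in $z$ give $\partial_vf(0,\alpha)\cdot dP_z(\alpha)=0$. Thus
$dP_z(\alpha)\in T_\alpha$ for general, and hence for all, nonzero $\alpha\in\hat S$.
This means that $dP_z\in\fg$ for every $z$, so the polarization of $P$ lies in
$\fg^{(k)}$. Therefore, if $\aut(X)$ is filtered by the order of vanishing at $x$, its
graded pieces embed in $T_xX,\fg,\fg^{(1)},\fg^{(2)},\dots$. The inequality follows
from Theorem \ref{t.HM}.

In case of equality, some $Z\in\aut(X)$ vanishes at $x$ with linear part $\Id\in\fg$.
By Poincar\'e's linearization theorem \cite[Chapter 5]{A}, such a field equals
$\sum z_i\,\partial/\partial z_i$ in a suitable coordinate ball $U$. Its flow fixes all
tangent directions, so $\sC_z=\sC_{sz}$ in $\BP^{n-1}$ for $z\in U$ and $0<s\leq1$.
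Since $\sC$ is closed, letting $s\to0$ gives $\sC_z\subset S$. Every fiber of
$\sC\to X$ has dimension at least $\dim S$, and $S$ is irreducible, so $\sC_z=S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main}]
For $\BP^n$, $\Q^n$ and the sixfold $\Gr(2,5)$, the dimension of $\aut$ is $n^2+2n$,
$(n+1)(n+2)/2$ and $24$, which exceeds $n(n+1)/2$ in each case. For the sixfold
$\Lag(6)$ it is $21=n(n+1)/2$.

Let $Y$ be a general hyperplane section of $\Gr(2,5)\subset\BP^9$. Lemma \ref{l.cut},
applied to $\Gr(2,5)$ with $m=9$, gives $25\leq9+\dim\aut(\hat Y)$. So
$\dim\aut(Y)\geq15$ by \eqref{e.abstract}. On the other hand, the bound in Proposition
\ref{p.jets} is at most $15$ by \eqref{e.cubic}. Thus $\dim\aut(Y)=15=n(n+1)/2$, and
$Y$ attains equality in Proposition \ref{p.jets}.

It remains to show that every $X$ with $\dim\aut(X)\geq n(n+1)/2$ is one of these
manifolds. If $\sC_x=\BP T_xX$, then $X\simeq\BP^n$ by Theorem \ref{t.recognition}(1).
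Otherwise, by Proposition \ref{p.jets}, $S=\sC_x$ is one of the varieties of
Proposition \ref{p.main}. If $S$ is a quadric, the Segre threefold or the Veronese
surface, then $X$ is $\Q^n$, $\Gr(2,5)$ or $\Lag(6)$ by Theorem
\ref{t.recognition}(2).

If $S$ is the cubic scroll, then $n=5$, and \eqref{e.cubic} shows that $X$ also attains
equality in Proposition \ref{p.jets}. So the VMRT-structures of $X$ and $Y$ are both of
the form $U\times S$ in suitable small coordinate balls. Identifying these balls and
applying Theorem \ref{t.recognition}(3), we obtain $X\simeq Y$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c.gap}]
By Theorem \ref{t.recognition}, $\sC_x$ is neither $\BP T_xX$ nor a quadric
hypersurface. Hence $\dim\fg\leq n^2/3$ by Theorem \ref{t.auto}, and
$\dim\fg^{(1)}\leq n$ by Lemma \ref{l.trace}. Now apply Proposition \ref{p.jets}.
\end{proof}

\end{document}
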